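\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Positive mobility of the directed polymer in $d\ge3$ at small disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Langevin dynamics of a directed polymer of $n$ beads in a bounded, short range random potential of strength $\beta$, in transverse dimension $d\ge3$. For small $\beta$, independent of $n$, we prove that the diffusion constant of the center of mass lies between $(1-C\beta^2)/n$ and $(1-c\beta^2)/n$. The mobility of the polymer therefore stays positive as its length diverges. We also show that every bead has mean square displacement of order $\sqrt t+t/n$, as in the absence of disorder. The main tool is a Poincar\'e-type inequality showing that a segment of length $\ell$ relaxes in time $\ell^{2+\delta}$.
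\end{abstract}

\section{Introduction and main results.}

\subsection{The polymer and its Langevin dynamics.}

A directed polymer in a random potential is a chain of beads $\vp_1,\dots,\vp_n\in\R^d$ with energy
\[
H(\vp)=\frac12\sum_{i=1}^{n-1}|\vp_{i+1}-\vp_i|^2-\beta\sum_{i=1}^nV_i(\vp_i),
\]
where the $V_i$ are independent random fields. Its Langevin dynamics is
\begin{equation}\label{eq:dyn}
\mathrm d\vp_i(t)=-\nabla_iH(\vp(t))\dd t+\sqrt2\dd B_i(t),\qquad 1\le i\le n,
\end{equation}
with independent Brownian motions $B_i$. This is the quenched Edwards--Wilkinson equation with thermal noise, the basic model of an elastic line moving among impurities. For $\beta=0$ it is the Rouse chain. The center of mass then has diffusion constant $1/n$, and a bead has mean square displacement of order $\sqrt t+t/n$.

For $d\ge3$ and small $\beta$ the Gibbs measure is known to be diffusive. The goal of this article is to show that the \emph{dynamics} also follows the laws of the free chain. This does not follow from the static theory. A long chain meets deep traps, and a single slow segment can hold back all the beads. Ellipticity alone bounds the diffusion constant from below only by $e^{-2\beta n}/n$.

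We fix $d\ge3$. Let $\xi=(\xi_i)_{i\in\Z}$ be independent white noises on $\R^d$, with law $\IP$, and set $V_i(x)=\Psi(\xi_i(x+\cdot))$. The measurable functional $\Psi$ is not a.s.\ constant, and satisfies:
\begin{itemize}
\item $\Psi(\zeta)$ depends only on the restriction of $\zeta$ to the ball $B(0,1)$;
\item $|\Psi(\zeta+h)-\Psi(\zeta)|\le\|h\|_{L^2(B(0,1))}$ for all $\zeta$ and all $h\in L^2(\R^d)$;
\item $V_i$ is smooth, each of its derivatives has a deterministic bound, and $|V_i|,|\nabla V_i|\le1$.
\end{itemize}
An example is a small multiple of $\psi\star\tanh(\psi\star\xi_i)$, with $\psi$ a mollifier supported in $B(0,\frac12)$.

\subsection{Main results.}

Let $\Lambda\subset\Z$ be the set of beads that feel the potential, so that $\Lambda=\{1,\dots,n\}$ in \eqref{eq:dyn}. Put
\[
a_i(x)=\frac{e^{\beta V_i(x)}}{\E e^{\beta V_i(x)}}\quad(i\in\Lambda),\qquad a_i\equiv1\quad(i\notin\Lambda).
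\]
Let $P$ be the law of a random walk with standard Gaussian steps, started from the origin. We start \eqref{eq:dyn} from
\begin{equation}\label{eq:hP}
\hP(\mathrm d\vp,\mathrm d\xi)=\prod_ia_i(\vp_i)\,P(\mathrm d\vp)\,\IP(\mathrm d\xi).
\end{equation}
This is the equilibrium state: the shape of the chain and the environment seen from it form a stationary reversible process. For a linear function $X$ of the chain, write
\[
\mathsf v_X(t)=\hE\big[(X(\vp(t))-X(\vp(0)))^2\big].
\]
Throughout, $e$ is a unit vector. Unless stated otherwise, positive constants $c,C$ depend only on $d$, $\Psi$ and the exponents in the statement. They never depend on $\beta$, on $\Lambda$, or on the length of the chain.

\begin{theorem}\label{th:main}
There is $\beta_0>0$ such that the following holds for all $\beta\le\beta_0$ and $n\ge1$.
\begin{itemize}
\item (Center of mass.) If $X=\frac1n\sum_ie\cdot\vp_i$, then for all $t\ge0$,
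\begin{equation}\label{eq:cm}
(1-C\beta^2)\frac{2t}n\le\mathsf v_X(t)\le\frac{2t}n.
\end{equation}
\item (Tagged bead.) If $X=e\cdot\vp_j$ with $1\le j\le n$, then for all $t\ge1$,
\begin{equation}\label{eq:tag}
c\Big(\sqrt t+\frac tn\Big)\le\mathsf v_X(t)\le C\Big(\sqrt t+\frac tn\Big).
\end{equation}
\end{itemize}
\end{theorem}

For the center of mass, the limit $D_n=\lim_{t\to\infty}\mathsf v_X(t)/(2t)$ exists by \cite{KV86,DFGW89}. We call $nD_n$ the \emph{mobility}, since the Einstein relation identifies it with the linear response of the velocity to a force acting on every bead. We use this relation only as terminology.

\begin{cor}\label{cor:mob}
For $\beta\le\beta_0$ and all $n\ge1$, we have $\;1-C\beta^2\le nD_n\le1-c\beta^2$.
\end{cor}

Our second theorem concerns a segment with fixed ends. For an integer interval $I=[s,s+\ell]$ with interior $I^\circ$, let $P^I_{x,y}$ be the Gaussian bridge from $x$ to $y$, and define
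\[
Z^I_{x,y}=E^I_{x,y}\Big[\prod_{i\in I^\circ}a_i(\vp_i)\Big],\qquad
\mu^I_{x,y}(\mathrm d\vp)=\frac1{Z^I_{x,y}}\prod_{i\in I^\circ}a_i(\vp_i)\,P^I_{x,y}(\mathrm d\vp).
\]
Let $(v_i)$ interpolate linearly between $x$ and $y$. The \emph{shear} $\xi_i\mapsto\xi_i(v_i+\cdot)$ preserves $\IP$. In the sheared environment, $Z^I_{0,0}$ equals the original $Z^I_{x,y}$, and $\mu^I_{0,0}$ is a translate of the original $\mu^I_{x,y}$. Estimates proved for $x=y=0$ thus hold for all endpoints.

\begin{theorem}\label{th:poinc}
Let $\delta>0$, $r\in[1,2)$ and $p<\infty$. There is $\beta_1>0$ with the following property. For $\beta\le\beta_1$, any $\Lambda\subset\Z$, any $\ell\in\{2,4,8,\dots\}$ and $\mu=\mu^{[0,\ell]}_{0,0}$, there is a random variable $\Theta=\Theta(\xi_1,\dots,\xi_{\ell-1})$ with $\E\Theta^p\le C$ such that a.s., for all Lipschitz $f$,
\[
\|f-\mu(f)\|_{L^r(\mu)}\le\Theta\,\ell^{1+\delta}\,\|\nabla f\|_{L^2(\mu)}.
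\]
\end{theorem}

For $\beta=0$ the best constant is of order $\ell$.

\begin{cor}\label{cor:relax}
Let $\delta>0$, $q\ge1$, and let $T_t$ be the semigroup of the Langevin dynamics of $\mu$. For $\beta$ small enough there is $\Theta'$ with $\E\Theta'\le C$ such that $\Var_\mu(T_tf)\le\Theta'\,(\ell^{2+\delta}/t)^q\|f\|_\infty^2$ for all $t>0$ and all bounded $f$.
\end{cor}

\subsection{Literature remarks and discussion.}

The static theory in $d\ge3$ is well developed. Diffusivity was proved for small $\beta$ in \cite{IS88,B89}, and in the whole weak disorder phase in \cite{CY06}. The point-to-point partition function factorizes into contributions of its two ends \cite{Si95,Va06,CCM20}; see \cite{JL26} for the whole phase.

The dynamics has been studied mainly in physics. A line in the glassy phase is predicted to creep, with vanishing linear response \cite{BFGLV94,MGB01}. Kinzelbach and Horner \cite{KH93} treated the dynamics in an approximation that becomes exact as $d\to\infty$, and found broken ergodicity below a critical temperature. Above it, one expects finite barriers and linear response; see the discussion in \cite{BK14}. Corollary \ref{cor:mob} establishes the existence of such a mobile phase in every dimension $d\ge3$. The gradient form of the force matters here: for general short range forces, disorder is predicted to be relevant up to $d=4$ \cite{WLD99}.

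The closest mathematical work that we know is by Bakhtin and Chen \cite{BC22}. They construct the dynamics of a semi-infinite chain in $d=1$, and prove unique ergodicity and synchronization at a fixed slope, without rates. For fixed $n$, the general theory \cite{KV86,DFGW89} gives an invariance principle, but no useful control in $n$. We know of no earlier lower bound on the mobility that is uniform in $n$, and of no polynomial bound on the relaxation time in this model.

Theorem \ref{th:main} is deduced from Theorem \ref{th:poinc} by splitting the total pinning force over dyadic scales. This resembles the multiscale bounds on $H^{-1}$ norms in homogenization \cite{AKM19}. Theorem \ref{th:poinc} is proved by an induction on scales in the spirit of \cite{FS83}, using block dynamics \cite{M99} and weak Poincar\'e inequalities \cite{RW01}. Such inequalities were applied to other disordered systems in \cite{EEGP23,HMRW24}.

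The difficulty in the induction is that one trap must not be paid for at every scale. We handle it with an argument of Talagrand, which Carmona and Hu \cite{CH02} used for the lower tail of polymer partition functions, and Comets, Cosco and Mukherjee \cite{CCM20} adapted to white noise. By Gaussian isoperimetry, a bad environment is a small shift of a good one in which two replicas rarely meet. We show that such a shift transports not only the partition function, but also a weak Poincar\'e inequality.

Our results are restricted to small $\beta$ and bounded potentials. We do not know whether the mobility is positive throughout weak disorder, and we do not identify a scaling limit for the tagged bead.

Section \ref{sec:2} uses Section \ref{sec:3} and the Appendix. Section \ref{sec:3} uses only the Appendix, which is self-contained.

\section{Proof of Theorem \ref{th:main}.}\label{sec:2}

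In this section $\|\cdot\|_p$ is the norm of $L^p(\hP)$, and $\cE(f)=\hE\sum_i|\nabla_if|^2$. We take $\beta$ small enough for Theorem \ref{th:poinc} with $\delta=\frac1{16}$, $r=\frac32$, $p=12$, and for the finitely many moment bounds that we need from Lemmas \ref{lem:shift} and \ref{lem:static}.

\subsection{Reduction to a static problem.}

Let $\cS$ be the class of functions $f$ of the $n$ beads and of $\xi$ such that:
\begin{itemize}
\item $f$ is invariant under joint translations of the chain and the environment;
\item $f$ is $C^1$ in $\vp$, with bounded gradient;
\item $|f|\le C_f(1+\sum_i|\vp_{i+1}-\vp_i|)$.
\end{itemize}
Let $X$ be either observable of Theorem \ref{th:main}, and let $f_s(\vp,\xi)$ be the expected increment of $X$ in time $s$, starting from $\vp$. The drift is smooth and globally Lipschitz, so $f_s\in\cS$. It\^o's formula for the martingale $s\mapsto(X+f_{t-s})(\vp(s))$, together with stationarity, gives
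\begin{equation}\label{eq:low}
\mathsf v_X(t)=\|f_t\|_2^2+2\int_0^t\cE(X+f_s)\dd s.
\end{equation}
Moreover, $f_s$ is the integral over $[0,s]$ of a self-adjoint Markov semigroup applied to the drift of $X$. By the spectral theorem, $\|f_s\|_2$ is nondecreasing in $s$.

In the other direction, let $f\in\cS$ be smooth with bounded derivatives. The forward-backward martingale decomposition \cite{LZ88} writes an increment of $X+f$ as half the difference of two variables of variance $2t\,\cE(X+f)$. Hence
\begin{equation}\label{eq:up}
\mathsf v_X(t)^{1/2}\le\big(2t\,\cE(X+f)\big)^{1/2}+2\|f\|_2.
\end{equation}

It remains to bound $\cE(X+f)$ from below. We relabel the beads so that $\Lambda$ is a subinterval of $(0,N)$, and add beads without disorder to fill $[0,N]$. We define $\hP$ by \eqref{eq:hP} on this longer chain, with $\vp_0=0$. Under $\hP$ the path has law $P$. The noises $\xi_i(\vp_i+\cdot)$ are independent of the path and of each other, with laws $a_i(0)\IP$. In particular, the added beads do not change the law of any $f\in\cS$ or of its gradient.

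For $I\subset[0,N]$, let $Q_I$ be the conditional expectation given $\xi$ and the beads outside $I^\circ$. It is the average under $\mu^I$. Write $\cE_I(f)=\hE\sum_{i\in I^\circ}|\nabla_if|^2$. Given the two end beads of $I$, the noises in $I^\circ$ have law $Z^I\IP$. The variable $\Theta_I$ given by Theorem \ref{th:poinc} after shearing therefore satisfies $\hE\Theta_I^6=\E[Z\Theta^6]\le C$. By H\"older's inequality, if the length $|I|$ is a power of two,
\begin{equation}\label{eq:P}
\|f-Q_If\|_{3/2}\le C|I|^{17/16}\,\cE_I(f)^{1/2}.
\end{equation}

\subsection{The pinning force.}

Let $F_i=\beta\,e\cdot\nabla V_i(\vp_i)$ for $i\in\Lambda$, and $F_i=0$ otherwise. Let $\chi_i=(1-|i-j|/\ell)_+$ be a \emph{hat} with center $j$ and half-width $\ell=2^k$, supported on $I=[j-\ell,j+\ell]$. Define
\[
\partial_\chi=\sum_i\chi_i\,e\cdot\nabla_i,\qquad F_\chi=\sum_i\chi_iF_i,\qquad \bar F_\chi=Q_IF_\chi,\qquad
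T_\chi=\frac{e\cdot(2\vp_j-\vp_{j-\ell}-\vp_{j+\ell})}\ell.
\]
The logarithmic derivative of the density of $\mu^I$ along $\partial_\chi$ is $F_\chi-T_\chi$. Thus
\begin{equation}\label{eq:ibp}
Q_I(\partial_\chi f)=Q_I\big(f\,(T_\chi-F_\chi)\big).
\end{equation}
Taking $f=1$ gives $\bar F_\chi=Q_IT_\chi$. After shearing, this is $2/\ell$ times the mean of $e\cdot\vp_j$ under $\mu^I_{0,0}$. Lemma \ref{lem:static}(b) and the negative moments of Lemma \ref{lem:shift}(a) yield
\begin{equation}\label{eq:Fbar}
\|\bar F_\chi\|_6\le C\beta\,\ell^{-5/8}.
\end{equation}

\begin{prop}\label{prop:force}
Let $f\in L^2(\hP)$ be Lipschitz in $\vp$, and let $\Xi$ depend only on $\xi$ and the beads outside $I^\circ$. Then
\[
\big|\hE[\Xi f\,(F_\chi-\bar F_\chi)]\big|\le C\beta\sqrt\ell\;\|\Xi\|_6\,\cE(f)^{1/2}.
\]
\end{prop}

\begin{proof}
Relabel so that $j=0$. For $0\le m\le k$ and $i\in\Z$, consider the hat with center $i2^m$ and half-width $2^m$. Call its support $I_{m,i}$ and its averaged force $\bar F_{m,i}$. Put
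\[
\Delta_{0,i}=F_i-\bar F_{0,i},\qquad
\Delta_{m,i}=\tfrac12\bar F_{m-1,2i-1}+\bar F_{m-1,2i}+\tfrac12\bar F_{m-1,2i+1}-\bar F_{m,i}\quad(m\ge1).
\]
A hat of level $m$ is the combination of three hats of level $m-1$ with weights $\frac12,1,\frac12$, and their supports lie in its own. The tower property gives $Q_{I_{m,i}}\Delta_{m,i}=0$. By \eqref{eq:Fbar}, $\|\Delta_{m,i}\|_6\le C\beta2^{-5m/8}$.

Since $\chi$ is linear between multiples of $2^k$, the sums $\sum_i\chi_{i2^m}\bar F_{m,i}$ telescope in $m$:
\[
F_\chi-\bar F_\chi=\sum_{m=0}^k\sum_i\chi_{i2^m}\,\Delta_{m,i}.
\]
Only intervals $J=I_{m,i}\subset I$ contribute. For these, \eqref{eq:P} and H\"older's inequality give
\[
|\hE[\Xi f\Delta_{m,i}]|=|\hE[\Xi(f-Q_Jf)\Delta_{m,i}]|\le C\beta\,2^{7m/16}\|\Xi\|_6\,\cE_J(f)^{1/2}.
\]
Level $m$ has at most $2\ell2^{-m}$ intervals, and each bead is interior to at most two of them. By Cauchy--Schwarz, level $m$ contributes at most $C\beta\sqrt\ell\,2^{-m/16}\|\Xi\|_6\,\cE(f)^{1/2}$. These bounds are summable.
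\end{proof}

\subsection{Center of mass: Proof of \eqref{eq:cm} and Corollary \ref{cor:mob}.}

Choose a power of two $\ell$ with $n\le\ell<2n$. Take $N=4\ell$ and $\Lambda=\{\ell+1,\dots,\ell+n\}$. Write $\partial=\sum_ie\cdot\nabla_i$ and $F=\sum_iF_i$, and fix $f\in\cS$.

By translation invariance, $\E\,\mu^{[0,N]}_{x,x+b}(f)$ does not depend on $x$. Differentiating at $x=0$ in the direction $e$ gives
\[
\E\big[\mu(\partial f)+\operatorname{Cov}_\mu(f,F)\big]=0,\qquad\mu=\mu^{[0,N]}_{0,b}.
\]
Average over $b$ with the law of $\vp_N$. With $Z=Z^{[0,N]}_{0,\vp_N}$ and $Q=Q_{[0,N]}$, we obtain
\begin{equation}\label{eq:transl}
\hE[Z^{-1}\partial f]=-\hE\big[Z^{-1}f\,(F-QF)\big].
\end{equation}
The hats $\chi,\chi'$ of half-width $\ell$ centered at $\ell$ and $2\ell$ add up to one on $\Lambda$. So, with $R=\bar F_\chi+\bar F_{\chi'}$,
\[
F-QF=(F_\chi-\bar F_\chi)+(F_{\chi'}-\bar F_{\chi'})+(R-QR).
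\]
Apply Proposition \ref{prop:force} with $\Xi=Z^{-1}$ to the first two terms. The third contributes
\[
|\hE[Z^{-1}(f-Qf)R]|\le C\beta\,\ell^{7/16}\cE(f)^{1/2}
\]
by \eqref{eq:P} and \eqref{eq:Fbar}. Finally, $\|1-Z^{-1}\|_2^2=\E[(Z-1)^2/Z]\le C\beta^2$ by Lemmas \ref{lem:static}(a) and \ref{lem:shift}(a). Thus \eqref{eq:transl} implies
\[
|\hE\,\partial f|\le C\beta\sqrt{n\,\cE(f)}.
\]
For the center of mass $X$, it follows that
\begin{equation}\label{eq:var}
\cE(X+f)=\frac1n+\frac2n\hE\,\partial f+\cE(f)\ge\frac{1-C\beta^2}n\qquad\text{for all }f\in\cS.
\end{equation}
With \eqref{eq:low} this proves the lower bound in \eqref{eq:cm}. The upper bound is \eqref{eq:up} with $f=0$.

For Corollary \ref{cor:mob}, only the upper bound remains. By \eqref{eq:up}, $D_n\le\cE(X+f)$. Take $f=\frac\lambda n\sum_{i\in\Lambda}\partial_eV_i(\vp_i)$. Stationarity gives $\E[a\,\partial_e^2V]=-\beta\,\E[a(\partial_eV)^2]$, so
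\[
nD_n\le1-2\lambda\beta\,\E[a(\partial_eV)^2]+C\lambda^2.
\]
A nonconstant field with finite range of dependence cannot be constant along a direction, so $\E[a(\partial_eV)^2]\ge c$. Choose $\lambda$ to be a small multiple of $\beta$. \qed

\subsection{Tagged bead: Proof of \eqref{eq:tag}.}

Let $X=e\cdot\vp_j$. For the upper bound, let $X+f$ be the average of $e\cdot\vp_i$ over $k=\min(n,\lceil\sqrt t\,\rceil)$ consecutive beads that include $j$. Then $\cE(X+f)=1/k$ and $\|f\|_2^2\le k$, and \eqref{eq:up} applies.

The observable $X$ differs from the center of mass by an element of $\cS$. Hence \eqref{eq:var} and \eqref{eq:low} give $\mathsf v_X(t)\ge ct/n$.

For the remaining bound, choose a power of two with $\ell^2/4<t\le\ell^2$. Let $\chi$ be the hat of half-width $\ell$ centered at $j$, adding enough beads to contain it. For $f\in\cS$, set
\[
\bar X=\frac1\ell\sum_i\chi_i\,e\cdot\vp_i,\qquad f'=f+X-\bar X.
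\]
Then $\cE(f')^{1/2}\le\cE(X+f)^{1/2}+\ell^{-1/2}$ and $\|f'\|_2\le\|f\|_2+\sqrt\ell$. Under $\hP$ the forces $F_i$ are centered and independent of the path, so $\hE[fF_\chi]=\hE[f'F_\chi]$. Since $\partial_\chi X=1$, identity \eqref{eq:ibp} gives
\[
1=\hE\,\partial_\chi(X+f)-\hE[fT_\chi]+\hE[f'(F_\chi-\bar F_\chi)]+\hE[f'\bar F_\chi].
\]
We have $\sum_i\chi_i^2\le\ell$ and $\|T_\chi\|_2^2=2/\ell$. By Proposition \ref{prop:force} and \eqref{eq:Fbar},
\[
1\le C\sqrt\ell\,\cE(X+f)^{1/2}+C\ell^{-1/2}\|f\|_2+C\beta.
\]
For small $\beta$ this yields $\cE(X+f)+\|f\|_2^2/t\ge c/\sqrt t$. Take $f=f_s$ and integrate over $s\in[0,t]$. By \eqref{eq:low} and $\|f_s\|_2\le\|f_t\|_2$, we get $\mathsf v_X(t)\ge c\sqrt t$. \qed

\section{Proof of Theorem \ref{th:poinc}.}\label{sec:3}

Unless other endpoints are indicated, $Z$ and $\mu$ refer to the interval $[0,\ell]$ with $x=y=0$. All statements are uniform in $\Lambda$. In the proof of the theorem, $t$ denotes a confidence parameter and not time.

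\subsection{Weak Poincar\'e inequalities.}

For a probability measure $\nu$ on $(\R^d)^J$, we write $\nu\in\WP(\tau,\varepsilon)$ if
\[
\Var_\nu(f)\le\tau\sum_{j\in J}\nu\big((f-f_j)^2\big)+\varepsilon
\]
for all measurable $f,f_j$ with values in $[0,1]$ such that $f_j$ does not depend on coordinate $j$. This property is invariant under translations of $\nu$.

\begin{lemma}\label{lem:wp}
\begin{itemize}
\item[(a)] A Gaussian bridge with $m$ steps of equal variance is in $\WP(m^2/2,0)$.
\item[(b)] Let $\nu\in\WP(\tau,\varepsilon)$. Suppose that $|\log(\mathrm d\nu'/\mathrm d\nu)|\le M$ outside a set of measure at most $\eta$ for both $\nu$ and $\nu'$. Then
\[
\nu'\in\WP\big(e^{2M}\tau,\;e^M(\varepsilon+\tau|J|\eta)+\eta\big).
\]
\item[(c)] Let $\nu\in\WP(\tau,0)$, and let $\nu'$ be obtained by applying independent Markov kernels to the separate coordinates. Then $\nu'\in\WP(\tau+1,0)$.
\end{itemize}
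\end{lemma}

\begin{proof}
(a) Averaging over bead $j$ acts on the $k$-th Wiener chaos as $\Pi_j^{\otimes k}$, where $\Pi_j$ is an orthogonal projection on the first chaos. Since $\Pi_j^{\otimes k}\le\Pi_j\otimes\mathrm{Id}$, it suffices to consider linear functions. There the lowest eigenvalue of $\sum_j(\mathrm{Id}-\Pi_j)$ is $1-\cos(\pi/m)\ge2/m^2$.

(b) Use $\Var_{\nu'}f\le\nu'((f-\nu f)^2)\le e^M\Var_\nu f+\eta$ and $\nu((f-f_j)^2)\le e^M\nu'((f-f_j)^2)+\eta$.

(c) Let $\mathsf K$ be the product kernel. Then $\Var_{\nu'}f=\Var_\nu(\mathsf Kf)+\nu(\Var_{\mathsf K}f)$. The function $\mathsf Kf_j$ does not depend on coordinate $j$, so by Jensen's inequality the first term is at most $\tau\sum_j\nu'((f-f_j)^2)$. By the Efron--Stein inequality the second is at most $\sum_j\nu'((f-f_j)^2)$.
\end{proof}

Since $|V_i|\le1$, parts (a) and (b) give, in every environment,
\begin{equation}\label{eq:triv}
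\mu\in\WP\big(\tfrac12e^{4\beta\ell}\ell^2,\,0\big).
\end{equation}

\subsection{Shifting the environment.}

Let $\mathcal N(\vp,\vp')$ count the $i\in(0,\ell)$ with $|\vp_i-\vp_i'|\le2\sqrt d$. Take $\alpha>0$ from Lemma \ref{lem:static}(c). Call an environment \emph{regular} if
\[
Z\ge\tfrac12\qquad\text{and}\qquad\mu^{\otimes2}(e^{\alpha\mathcal N})\le100.
\]
By Lemma \ref{lem:static}(a),(c) and Markov's inequality, this has probability at least $0.9$ for small $\beta$.

We say that $\xi$ is \emph{within $u$} of $\xi'$ if $\xi=\xi'+h$ with $\sum_i\|h_i\|_{L^2}^2\le u^2$. Borell's inequality \cite{Bo75} states that if $\IP(\Gamma)\ge\frac12$, then $\xi$ is within $u$ of a point of $\Gamma$ with probability at least $1-e^{-u^2/2}$. Our sets will have probability larger than $\frac12$, so we may pass to compact subsets to make these events measurable.

\begin{lemma}\label{lem:shift}
Let $\xi$ be within $u\ge1$ of a regular environment $\xi'$, with Gibbs measures $\mu$ and $\mu'$.
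\begin{itemize}
\item[(a)] We have $Z(\xi)\ge\frac12e^{-C\beta u}$. Consequently $\E Z^{-p}\le C_p$ for every $p$.
\item[(b)] For $t\ge u^2$, we have $|\log(\mathrm d\mu/\mathrm d\mu')|\le C+C\beta u\sqrt t$ outside a set of measure at most $e^{-t}$ for both $\mu$ and $\mu'$.
\end{itemize}
\end{lemma}

\begin{proof}
Tile $\R^d$ by unit cubes, and let $q(x)$ be the cube containing $x$. Put
\[
h_{i,q}=\|h_i\|_{L^2(q+B(0,1))},\qquad Y(\vp)=\sum_ih_{i,q(\vp_i)}.
\]
Then $\sum_{i,q}h_{i,q}^2\le3^du^2$. Also $\mathrm d\mu/\mathrm d\mu'=e^{\beta\Phi}/\mu'(e^{\beta\Phi})$ and $Z(\xi)=Z(\xi')\,\mu'(e^{\beta\Phi})$, where $\Phi$ is the change in the total potential along the path. The Lipschitz assumption gives $|\Phi|\le Y$.

Introduce auxiliary independent standard Gaussians $g_{i,q}$, and let
\[
G(g)=\mu'\Big(\exp\sum_i\big(\sqrt\alpha\,g_{i,q(\vp_i)}-\alpha/2\big)\Big).
\]
Regularity gives $E[G(g)^2]\le100$. For $\lambda>0$ let $k_{i,q}=\lambda h_{i,q}/\sqrt\alpha$. The Cameron--Martin formula and Cauchy--Schwarz give
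\begin{equation}\label{eq:subg}
\mu'(e^{\lambda Y})=E[G(g+k)]=E\big[G(g)e^{\langle g,k\rangle-|k|^2/2}\big]\le10\,e^{|k|^2/2}\le10\,e^{C_0\lambda^2u^2}.
\end{equation}
Taking $\lambda=1/u$ shows that $\mu'(Y)\le Cu$. By Jensen's inequality and \eqref{eq:subg},
\begin{equation}\label{eq:norm}
e^{-C\beta u}\le\mu'(e^{\beta\Phi})\le10\,e^{C_0\beta^2u^2}.
\end{equation}
This proves the first claim in (a). The second follows from Borell's inequality.

For (b), let $S=\{Y>Du\sqrt t\}$. By \eqref{eq:subg}, $\mu'(S)\le10\,e^{-D^2t/(4C_0)}$. By Cauchy--Schwarz, \eqref{eq:subg} and \eqref{eq:norm}, we have $\mu(S)\le Ce^{Cu^2}\mu'(S)^{1/2}$. As $t\ge u^2\ge1$, both measures are at most $e^{-t}$ if $D$ is a large constant. Outside $S$, the bound on the density follows from \eqref{eq:norm}.
\end{proof}

We now set up the induction. Let $\theta=1/2000$, let $K$ be a large constant depending only on $d$, and let $\kappa\in(0,1]$. Define
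\[
\tau_\ell(t)=\ell^2\exp\big(\kappa\sqrt{t\log\ell}\,\big).
\]
Let $\Gamma_\ell$ be the set of regular environments such that
\begin{equation}\label{eq:good}
\mu\in\WP\big(\tau_\ell(t),e^{-t}\big)\qquad\text{for all }t\ge K\log\ell.
\end{equation}
This set is measurable, since countably many $t$ and test functions suffice.

\begin{lemma}\label{lem:transfer}
Let $\beta$ be small and let $\xi$ be within $u\ge1$ of a point of $\Gamma_\ell$. Then, for $t\ge\max(u^2,K\log\ell)$,
\[
\mu\in\WP\big(Ce^{C\beta u\sqrt t}\,\tau_\ell((1+\theta)t),\;e^{-t}\big).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:good} at $(1+\theta)t$ and Lemma \ref{lem:shift}(b) at $3t$, and apply Lemma \ref{lem:wp}(b) with $M=C+C\beta u\sqrt t\le C+C\beta t$. For $K\ge18$ we have $\ell\,\tau_\ell((1+\theta)t)\le e^t$. The additive error is therefore at most $Ce^{C\beta t}e^{-(1+\theta)t}$. This is at most $e^{-t}$ if $C\beta\le\theta/2$ and $K$ is large, because $t\ge K\log2$.
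\end{proof}

\subsection{Induction on scales.}

\begin{prop}\label{prop:ind}
For every $\kappa\in(0,1]$ there is $\beta(\kappa)>0$ such that $\IP(\Gamma_\ell)\ge\frac34$ for all $\beta\le\beta(\kappa)$ and all $\ell\in\{2,4,8,\dots\}$.
\end{prop}

\begin{proof}
Below, ``$\ell$ large'' means $\ell\ge\ell_0$, where $\ell_0$ depends on $\kappa$ but not on $\beta$. Having fixed $\ell_0$, we take $\beta$ so small that $e^{4\beta\ell_0}\le2$. Then \eqref{eq:good} holds for $\ell<\ell_0$ by \eqref{eq:triv}.

Let $\ell=2^k\ge\ell_0$, and assume the claim for smaller lengths. It suffices to prove \eqref{eq:good} with probability at least $0.9$. For $t\ge\ell^2$ it follows from \eqref{eq:triv} when $\beta\le\kappa/5$. We therefore assume $K\log\ell\le t<\ell^2$. Set
\[
m=2^{\lfloor k/200\rfloor},\qquad L=\ell/m,\qquad z_j=\vp_{jL},\qquad J_j=[(j-1)L,(j+1)L].
\]
Write $Z_j(x,y)$ for the partition function of $[(j-1)L,jL]$. The fields $U_s^\pm$ and $W_s$ are those of the Appendix, at scale $L$.

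\paragraph{Step 1: A good event.}
Let $\mathcal G=\ell^{-2}\Z^d\cap B(0,2\ell^2)$, and tile $\R^d$ by cubes of side $L^{1/3}$. We require the following for all $j$ and all $x,y\in\mathcal G$.
\begin{itemize}
\item[(i)] The environment of $J_j$, sheared according to $(x,y)$, is within $(21d\log\ell)^{1/2}$ of a point of the corresponding set $\Gamma_{2L}$.
\item[(ii)] $\ell^{-1/200}\le Z_j(x,y)\le\ell^{1/200}$.
\item[(iii)] If $|x-y|\le L^{5/8}$, then $|Z_j(x,y)-U^+_{(j-1)L}(x)U^-_{jL}(y)|\le L^{-1/20}$.
\item[(iv)] The average of $W_{jL}$ over each cube meeting $B(0,\ell^2)$ is within $L^{-1/20}$ of $1$.
\end{itemize}
There are at most $C\ell^{8d+1}$ conditions, and each fails with probability at most $C\ell^{-10d}$. For (i), use the induction hypothesis and Borell's inequality. For the others, use Markov's inequality with Lemmas \ref{lem:shift}(a) and \ref{lem:static}(a),(d),(e), for a fixed large $p=p(d)$. Thus all conditions hold with probability at least $0.9$ for large $\ell$. We work on this event.

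Since $|\nabla V_i|\le1$, moving an endpoint to the nearest point of $\mathcal G$ changes $\log Z_j$ and $\log U^\pm$ by $O(1/\ell)$. Up to a translation, it changes the Gibbs measure of $J_j$ by a density $e^{O(1/\ell)}$. So for all $x,y\in B(0,\ell^2)$, Lemma \ref{lem:transfer} at $(1+\theta)t$ gives
\begin{equation}\label{eq:sub}
\mu^{J_j}_{x,y}\in\WP\big(\tau',\,Ce^{-(1+\theta)t}\big),\qquad\tau'=Ce^{C\beta\sqrt{t\log\ell}}\,\tau_{2L}\big((1+\theta)^2t\big).
\end{equation}
Here we used $K\ge21d$.

\paragraph{Step 2: The coarse chain.}
Let $\pi$ and $\pi_0$ be the laws of $(z_1,\dots,z_{m-1})$ under $\mu$ and under the Gaussian bridge. We claim that
\begin{equation}\label{eq:coarse}
\pi\in\WP(\tau'',e^{-2t}),\qquad\tau''=m^2\exp\big(\theta\kappa\sqrt{t\log\ell}\,\big).
\end{equation}
With $z_0=z_m=0$, we have
\begin{equation}\label{eq:pi}
\frac{\mathrm d\pi}{\mathrm d\pi_0}=\frac1Z\prod_{j=1}^mZ_j(z_{j-1},z_j)\prod_{j=1}^{m-1}a_{jL}(z_j).
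\end{equation}
Let $S_0=\{\max_j|z_j|\le\ell^2\}$. Since $\pi\le e^{2\beta\ell}\pi_0$ and $\pi_0(S_0^c)\le Cme^{-c\ell^3}$, both measures give $S_0^c$ mass at most $\eta=e^{-\ell^{5/2}}$. On $S_0$, the product of the $Z_j$ and $a_{jL}$ lies in $[\ell^{-m},\ell^m]$ by (ii). Integrating over $S_0$ shows that $Z\in[\frac12\ell^{-m},2\ell^m]$. Hence the density \eqref{eq:pi} lies in $[\ell^{-3m},\ell^{3m}]$ on $S_0$.

Lemma \ref{lem:wp}(a),(b) now gives $\pi\in\WP(m^2\ell^{6m},e^{-2\ell^2})$. This proves \eqref{eq:coarse} when $t\ge m^3$, because $6m\log\ell\le\theta\kappa\sqrt{m^3\log\ell}$ for large $\ell$.

Suppose that $t<m^3$. Define a measure $\nu$ in two stages. First draw $\zeta$ from $\pi_0$. Then draw the $z_j$ independently, each in the cube containing $\zeta_j$, with density proportional to $W_{jL}$. By Lemma \ref{lem:wp}(a),(c), $\nu\in\WP(m^2/2+1,0)$.

Let $S_1=\{\max_j|z_j|\le L^{5/8}/3\}$. Gaussian tails give $\pi_0(\max_j|z_j|>L^{5/8}/4)\le e^{-\ell^{1/5}}$. By the construction of $\nu$ and the density bound on $S_0$,
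\[
\nu(S_1^c),\ \pi(S_1^c)\le e^{-\ell^{1/6}}.
\]
We compare both measures with $\prod_jW_{jL}(z_j)\,\pi_0(\mathrm dz)$, uniformly on $S_1$.
\begin{itemize}
\item By (ii) and (iii), $Z_j(z_{j-1},z_j)=U^+_{(j-1)L}(z_{j-1})\,U^-_{jL}(z_j)\,(1+o(1/m))$. So the density of $\pi$ is a constant times $(1+o(1))\prod_jW_{jL}(z_j)$, relative to $\pi_0$.
\item On a product of cubes meeting $S_1$, the logarithm of the Lebesgue density of $\pi_0$ oscillates by at most $CmL^{5/8+1/3-1}=o(1)$. With (iv), this gives $\mathrm d\nu/\mathrm d\pi_0=(1+o(1))\prod_jW_{jL}(z_j)$.
\end{itemize}
Both measures have mass $1-o(1)$ on $S_1$, so $\frac12\le\mathrm d\pi/\mathrm d\nu\le2$ there. Lemma \ref{lem:wp}(b) gives $\pi\in\WP(6m^2,e^{-2m^3})$ for large $\ell$. This proves \eqref{eq:coarse} in the remaining case.

\paragraph{Step 3: Combining the two scales.}
Let $f,f_i$ be test functions for $\mu$. Let $Q_j$ be the average over the beads in $J_j^\circ$ given the others, and set $\bar f=\mu(f\,|\,z)$.

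Given $z$, the $m$ segments between coarse beads are independent. Each lies in some $J_j$, and each $J_j$ contains two of them. The Efron--Stein inequality thus gives
\[
\mu\big((f-\bar f)^2\big)\le2\sum_j\mu\big((f-Q_jf)^2\big).
\]
By the Markov property, $\bar f_j=\mu(Q_jf\,|\,z)$ does not depend on $z_j$. By Jensen's inequality, $\pi((\bar f-\bar f_j)^2)\le\mu((f-Q_jf)^2)$. Applying \eqref{eq:coarse} to $\bar f$, we obtain
\[
\Var_\mu f\le(\tau''+2)\sum_j\mu\big((f-Q_jf)^2\big)+e^{-2t}.
\]
Now apply \eqref{eq:sub} conditionally on the beads outside $J_j^\circ$. The ends of $J_j$ lie in $B(0,\ell^2)$ except with probability $\eta\le e^{-2t}$, and each bead is interior to at most two blocks. Therefore
\[
\mu\in\WP\big(C\tau''\tau',\;Cm\tau''e^{-(1+\theta)t}\big).
\]

If $K\ge4/\theta$, then $m\tau''\le\exp(t/K+\theta t/\sqrt K)\le e^{\theta t/2}$. So the additive error is at most $e^{-t}$ for large $\ell$.

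For the constant, note that $2L\le4\ell^{199/200}$, so $\sqrt{\log2L}\le(1-4\theta)\sqrt{\log\ell}$ for large $\ell$. Since $m^2(2L)^2=4\ell^2$,
\[
C\tau''\tau'\le C\ell^2\exp\Big(\big[\kappa\theta+\kappa(1+\theta)(1-4\theta)+C\beta\big]\sqrt{t\log\ell}\Big).
\]
If $C\beta\le\theta\kappa$, the bracket is at most $(1-\theta)\kappa$. For large $\ell$ the spare factor $\exp(\theta\kappa\sqrt{t\log\ell})$ absorbs the constant $C$. The right side is then at most $\tau_\ell(t)$, which proves \eqref{eq:good}.
\end{proof}

\subsection{Conclusion and proof of Corollary \ref{cor:relax}.}

Let $u$ be one plus the distance from $\xi$ to $\Gamma_\ell$. Proposition \ref{prop:ind} and Borell's inequality give $\E e^{u^2/4}\le C$. Put $t_0=\max(u^2,K\log\ell)$. For $\beta$ small in terms of $\kappa$, Lemma \ref{lem:transfer} shows that $\mu\in\WP(C\ell^2e^{\kappa t},e^{-t})$ for all $t\ge t_0$.

The conditional law of one bead is a bounded perturbation of a Gaussian of fixed variance, so it satisfies a Poincar\'e inequality with constant $C$. Hence, for Lipschitz $g$ with values in $[0,1]$,
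\begin{equation}\label{eq:wpgrad}
\Var_\mu g\le C\ell^2e^{\kappa t}\mu(|\nabla g|^2)+e^{-t},\qquad t\ge t_0.
\end{equation}
Let $f$ be nonconstant with median zero, and set $\lambda_0^2=\ell^2e^{\kappa t_0}\mu(|\nabla f|^2)$. For $s\ge0$, take $\lambda=\lambda_0e^s$, $t=t_0+2s$ and $g=\min(f_\pm/\lambda,1)$. Since $\Var_\mu g\ge\frac12\mu(f_\pm\ge\lambda)$, inequality \eqref{eq:wpgrad} gives
\[
\mu(|f|\ge\lambda_0e^s)\le Ce^{-2(1-\kappa)s}.
\]
If $r<2(1-\kappa)$, it follows that
\[
\|f-\mu(f)\|_{L^r(\mu)}\le C\lambda_0\le Ce^{\kappa u^2/2}\,\ell^{1+\kappa K/2}\,\|\nabla f\|_{L^2(\mu)}.
\]
Choose $\kappa$ so small that, in addition, $\kappa K\le2\delta$ and $\kappa p\le\frac12$. Theorem \ref{th:poinc} follows with $\Theta=Ce^{\kappa u^2/2}$. \qed

\medskip
For Corollary \ref{cor:relax}, apply the theorem with $\delta/2$, $r=2q/(q+1)$ and $p=2q$, and put $A=\Theta^2\ell^{2+\delta}$. Suppose that $\|f\|_\infty\le\frac12$, and let $y(t)=\Var_\mu(T_tf)$. Then
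\[
y\le\|T_tf-\mu(f)\|_{L^r(\mu)}^r\le(-Ay'/2)^{r/2}.
\]
Thus $(y^{-1/q})'\ge2/(qA)$, and $y(t)\le(qA/2t)^q$. \qed

\appendix
\section{Appendix.}

We prove the static estimates used above. They are quantitative forms of classical results at small $\beta$, and (d) below is a version of the factorization of \cite{Si95,Va06,CCM20}. Here $\|\cdot\|_p$ is the norm of $L^p(\IP)$, and $b_i=a_i-1$, so that $\E b_i=0$ and $|b_i|\le C\beta$. The first lemma is a hypercontractive bound of the kind used in \cite{MOO10,CSZ20}.

\begin{lemma}\label{lem:hyper}
Let $p\ge2$, and let $k_A\in L^1\cap L^2((\R^d)^A)$ for finitely many nonempty finite sets $A\subset\Z$. Then
\[
\Big\|\sum_A\int k_A(x)\prod_{i\in A}b_i(x_i)\dd x\Big\|_p^2\le\sum_A(C_p\beta^2)^{|A|}\|k_A\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Group the terms by $i=\max A$. The sum becomes $X=\sum_i\int b_i(x)X_{i,x}\dd x$, where $X_{i,x}$ is $k_{\{i\}}(x)$ plus a sum of the same type, of lower degree, in the noises $\xi_j$ with $j<i$.

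Divide the unit cubes into $3^d$ classes so that cubes of one class are at distance at least $2$. Within a class, the terms $\int_qb_i(x)X_{i,x}\dd x$, ordered first by $i$ and then by $q$, are martingale differences. Burkholder's and Minkowski's inequalities give
\[
\|X\|_p^2\le C_p\beta^2\sum_{i,q}\Big(\int_q\|X_{i,x}\|_p\dd x\Big)^2\le C_p\beta^2\sum_i\int\|X_{i,x}\|_p^2\dd x.
\]
The lemma follows by induction on the degree, after doubling $C_p$.
\end{proof}

Given a large integer $L$, put $T=\lfloor\sqrt L\rfloor$. Let $U^+_s(x)$ be the expectation of $\prod_{i=s+1}^{s+T}a_i(\vp_i)$ for a Gaussian walk started from $x$ at time $s$. Define $U^-_s(x)$ in the same way with time reversed, and set
\[
W_s(x)=U_s^-(x)\,a_s(x)\,U_s^+(x).
\]

\begin{lemma}\label{lem:static}
There is $\alpha=\alpha(d)>0$ such that, for every $p\ge2$ and all $\beta$ small enough in terms of $p$, the following hold. In (a)--(c), the interval is $[0,\ell]$ and $x=y=0$.
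\begin{itemize}
\item[(a)] $\|Z-1\|_p\le C\beta$.
\item[(b)] For even $\ell$, $\|Z\,\mu(e\cdot\vp_{\ell/2})\|_p\le C\beta\ell^{3/8}$.
\item[(c)] $\E[Z^2\mu^{\otimes2}(e^{\alpha\mathcal N})]\le2$.
\item[(d)] If $|x-y|\le L^{5/8}$, then $\|Z^{[0,L]}_{x,y}-U_0^+(x)U_L^-(y)\|_p\le CL^{-1/16}$.
\item[(e)] For a cube $q$ of side $L^{1/3}$, $\big\||q|^{-1}\int_qW_s-1\big\|_p\le CL^{-1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
A set $A\subset(0,\ell)$ with $r\ge1$ points cuts $[0,\ell]$ into gaps $t_0,\dots,t_r$. Let $p_A$ be the density of $(\vp_i)_{i\in A}$ under the bridge. Then
\[
\|p_A\|_{L^2}^2\le\sup p_A\le\rho_A:=\Big(\frac{\ell}{t_0\cdots t_r}\Big)^{d/2}.
\]
Put $\gamma_A=\ell-\max_jt_j\ge1$. The largest gap is at least $\ell/(r+1)$, and $\gamma_A\le\prod(2t_j)$, the product being over the other gaps. Since $\sum_tt^{1/4-d/2}<\infty$ for $d\ge3$,
\begin{equation}\label{eq:gaps}
\sum_{|A|=r}\rho_A\,\gamma_A^{1/4}\le C^r.
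\end{equation}
Except in (c), we expand $\prod_i(1+b_i)$ and apply Lemma \ref{lem:hyper}.

(a) The kernels are $p_A$, and \eqref{eq:gaps} applies directly.

(b) The constant term vanishes. The kernels are $m_Ap_A$, where $m_A$ is the conditional mean of $e\cdot\vp_{\ell/2}$ given $(\vp_i)_{i\in A}$. It is a convex combination of $0$ and the variables $e\cdot\vp_i$, $i\in A$. Each of these has variance at most $\min(i,\ell-i)\le\gamma_A$. Hence $\|m_Ap_A\|_{L^2}^2\le\rho_A\gamma_A\le\ell^{3/4}\rho_A\gamma_A^{1/4}$, and \eqref{eq:gaps} applies.

(c) We have $\E[a_i(x)a_i(x')]\le1+C\beta^2\mathbf 1_{|x-x'|\le2}$. Put $\eta=e^\alpha(1+C\beta^2)-1$. For two independent bridges, the left side of (c) is at most
\[
E^{\otimes2}\prod_i\big(1+\eta\,\mathbf 1_{|\vp_i-\vp_i'|\le2\sqrt d}\big)\le1+\sum_{A\ne\emptyset}(C\eta)^{|A|}\rho_A.
\]
This is at most $2$ for small $\alpha$ and $\beta$.

(d) Take $\ell=L$. If $A$ meets $(T,L-T)$, the kernel is $p_A$ and $\gamma_A>T$. By \eqref{eq:gaps}, these sets contribute at most $CT^{-1/4}\le CL^{-1/8}$ to the squared norm.

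For the other sets, the kernel is $p_A-\tilde p_A=\tilde p_A\,(D-1)$. Here $\tilde p_A$ is the density for two independent walks started from the two ends, so $\sup\tilde p_A\le\rho_A$. Writing $g_t$ for the Gaussian kernel and $\sigma=\gamma_A\le2T$, we have
\[
D=\frac{g_{L-\sigma}(y-x+Y)}{g_L(y-x)},
\]
where $Y$ is a centered Gaussian vector with covariance $\sigma\,\mathrm{Id}$ under $\tilde p_A$. Explicitly,
\[
\log D=\frac d2\log\frac L{L-\sigma}-\frac{\sigma|y-x|^2}{2L(L-\sigma)}-\frac{(y-x)\cdot Y}{L-\sigma}-\frac{|Y|^2}{2(L-\sigma)}.
\]
The first two terms are $O(L^{-1/4})$. The third is Gaussian with variance $O(L^{-1/4})$. The last is nonpositive, with all moment norms $O(L^{-1/2})$. Thus $\int(D-1)^2\tilde p_A\le CL^{-1/4}$, and $\|p_A-\tilde p_A\|_{L^2}^2\le CL^{-1/4}\rho_A$. Summing with \eqref{eq:gaps} proves (d).

(e) The kernel of $A=\{i_1<\dots<i_r\}\subset[s-T,s+T]$ is a marginal density of the two-sided walk with $\vp_s$ uniform on $q$. Lebesgue measure is reversible for the walk. So this density, and hence its squared $L^2$ norm, is at most $|q|^{-1}\prod_j(i_{j+1}-i_j)^{-d/2}$. Summing over $A$ bounds the squared norm by $C(2T+1)L^{-d/3}\le CL^{-1/2}$.
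\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKM19} S. Armstrong, T. Kuusi, J.-C. Mourrat. \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}. Springer, 2019.
\bibitem{BC22} Y. Bakhtin, H.-B. Chen. Dynamic polymers: invariant measures and ordering by noise. arXiv:2101.05653.
\bibitem{BFGLV94} G. Blatter, M. Feigel'man, V. Geshkenbein, A. Larkin, V. Vinokur. Vortices in high-temperature superconductors. \emph{Rev. Mod. Phys.} 66 (1994).
\bibitem{B89} E. Bolthausen. A note on the diffusion of directed polymers in a random environment. \emph{Comm. Math. Phys.} 123 (1989).
\bibitem{BK14} H.-H. Boltz, J. Kierfeld. Depinning of stiff directed lines in random media. arXiv:1406.4270.
\bibitem{Bo75} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975).
\bibitem{CSZ20} F. Caravenna, R. Sun, N. Zygouras. The two-dimensional KPZ equation in the entire subcritical regime. \emph{Ann. Probab.} 48 (2020).
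\bibitem{CH02} P. Carmona, Y. Hu. On the partition function of a directed polymer in a Gaussian random environment. \emph{Probab. Theory Related Fields} 124 (2002).
\bibitem{CCM20} F. Comets, C. Cosco, C. Mukherjee. Renormalizing the Kardar--Parisi--Zhang equation in $d\ge3$ in weak disorder. \emph{J. Stat. Phys.} 179 (2020).
\bibitem{CY06} F. Comets, N. Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.} 34 (2006).
\bibitem{DFGW89} A. De Masi, P. Ferrari, S. Goldstein, W. Wick. An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Stat. Phys.} 55 (1989).
\bibitem{EEGP23} A. El Alaoui, R. Eldan, R. Gheissari, A. Piana. Fast relaxation of the random field Ising dynamics. arXiv:2311.06171.
\bibitem{FS83} J. Fr\"ohlich, T. Spencer. Absence of diffusion in the Anderson tight binding model for large disorder or low energy. \emph{Comm. Math. Phys.} 88 (1983).
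\bibitem{HMRW24} B. Huang, S. Mohanty, A. Rajaraman, D. X. Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. arXiv:2411.09075.
\bibitem{IS88} J. Imbrie, T. Spencer. Diffusion of directed polymers in a random environment. \emph{J. Stat. Phys.} 52 (1988).
\bibitem{JL26} S. Junk, H. Lacoin. Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998.
\bibitem{KH93} H. Kinzelbach, H. Horner. Dynamics of manifolds in random media: the selfconsistent Hartree approximation. \emph{J. Phys. I France} 3 (1993).
\bibitem{KV86} C. Kipnis, S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986).
\bibitem{LZ88} T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).
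\bibitem{M99} F. Martinelli. Lectures on Glauber dynamics for discrete spin models. \emph{Lecture Notes in Math.} 1717, Springer, 1999.
\bibitem{MOO10} E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010).
\bibitem{MGB01} M. M\"uller, D. Gorokhov, G. Blatter. Velocity-force characteristics of a driven interface in a disordered medium. arXiv:cond-mat/0012315.
\bibitem{RW01} M. R\"ockner, F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185 (2001).
\bibitem{Si95} Ya. Sinai. A remark concerning random walks with random potentials. \emph{Fund. Math.} 147 (1995).
\bibitem{Va06} V. Vargas. A local limit theorem for directed polymers in random media: the continuous and the discrete case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).
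\bibitem{WLD99} K. Wiese, P. Le Doussal. Polymers and manifolds in static random flows: a renormalization group study. \emph{Nucl. Phys. B} 552 (1999).
\end{thebibliography}

\end{document}
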